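# Synthetic Ricci bounds force convexity: measure rigidity without boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that a domain in a Riemannian manifold which satisfies CD(K,∞) for its intrinsic distance is geodesically convex, provided its boundary is Lipschitz and almost everywhere C². He conjectured that no boundary regularity is needed. We prove this. More generally, we characterize CD(K,∞) on every closed set that has an interior point or whose reference measure is not purely singular. No dimension bound, doubling property, or comparison between intrinsic and ambient distances is assumed.

## 1. Introduction

Let (M,g) be a smooth, complete, connected Riemannian manifold without boundary, of dimension n ≥ 2. For S ⊂ M, let $d_S$ be the infimum of lengths of curves in S.

Metric measure spaces are complete and separable, and their measures have full support and are finite on bounded sets. The Lott–Sturm–Villani condition CD(K,∞) asks that any two measures of finite entropy be joined by a $W_2$-geodesic along which the entropy satisfies the K-convexity inequality. RCD(K,∞) asks in addition that $W^{1,2}$ be a Hilbert space.

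### Previous results

- For smooth boundaries and weights, the curvature bound is equivalent to a Bakry–Émery bound together with convexity of the boundary (Wang [W], Han [H]).
- Cavalletti and Mondino [CM] proved measure rigidity for the ambient Euclidean distance under a measure contraction hypothesis.
- Han [H] considered open sets Ω whose boundary is **Lipschitz and C² outside an $\mathcal H^{n-1}$-null set**. If $(\overline\Omega,d_{\overline\Omega},m)$ is CD(K,∞), he proved that $\overline\Omega$ is geodesically convex, that $m=e^{-V}\mathrm{vol}$ with V semiconvex, and that the space is RCD(K,∞). He conjectured such a characterization for all bounded open sets.
- Kapovitch and Zhu [KZ] proved a convexity theorem when $\overline\Omega$ is an Alexandrov space. For noncollapsed RCD subspaces whose intrinsic distance is locally comparable to the ambient one, they identified the intrinsic and topological boundaries.
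- Li, Pasqualetto and Qian [LPQ] recently proved that a measure-preserving 1-Lipschitz map between noncollapsed RCD(K,n) spaces is open, and an intrinsic isometry, on the interior.

The last two works allow singular ambient spaces. However, the results quoted need sectional curvature bounds, or the sharp dimension bound and the Hausdorff measure. For CD(K,∞), or for general measures, Han's theorem is the best result I know.

### New results

We consider two kinds of metric measure spaces (X,d,m).

**(I)** X = A is an arbitrary closed subset of M, and $d=d_A$.

**(II)** X is the completion of $(\Omega,d_\Omega)$ for an arbitrary connected open set Ω ⊂ M, and m(X∖Ω) = 0.

In both cases there is a natural 1-Lipschitz map π: X → M. Call a connected open set O *geodesically convex* if any two of its points are joined by a $d_O$-shortest path in O.

**Theorem 1.** *Let (X,d,m) be of type (I) or (II). In case (I), assume that A has an interior point or that m is not singular with respect to vol. The following are equivalent.*

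(a) *(X,d,m) is CD(K,∞).*

(b) *(X,d,m) is RCD(K,∞).*

(c) *X is the completion of $(O,d_O)$ for a geodesically convex open set O ⊂ M, and m(X∖O) = 0. Moreover $m=e^{-V}\mathrm{vol}$ on O, where V is locally Lipschitz and*
$$(V\circ\gamma)''+\mathrm{Ric}(\dot\gamma,\dot\gamma)\ge K \tag{1}$$
*in distributions along every unit-speed geodesic γ in O.*

*When these hold, π is locally an isometric embedding, so every shortest path of X projects to a geodesic of M. In case (I) one can take O = int A. In case (II) one can take O ⊃ Ω with vol(O∖Ω) = 0.*

Taking $A=\overline\Omega$ removes both boundary hypotheses from Han's theorem, with m allowed a priori to charge ∂Ω. This proves his conjecture, with the necessary correction that the convex set is $\operatorname{int}\overline\Omega$, since Ω itself could be a punctured ball.

The theorem also covers sets with empty interior. For instance, no fat Sierpiński carpet is CD(K,∞) for any absolutely continuous measure. The hypothesis in case (I) cannot be dropped, as a round sphere in ℝⁿ shows.

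The next corollary answers Question Q-3 of [H] for arbitrary Euclidean domains.

**Corollary 2.** *Let Ω ⊂ ℝⁿ be connected and open, with Neumann heat semigroup $P_t$. The estimate $|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2$ holds on $W^{1,2}(\Omega)$ for some K if and only if $\overline\Omega$ is convex, ∂Ω is Lebesgue null, and $W^{1,2}(\Omega)=W^{1,2}(\operatorname{int}\overline\Omega)$.*

The main new tool is an ε-regularity theorem (§4). At each scale, Bochner's inequality shows that most straight segments lift to X. Along those segments, the heat-flow gradient estimate is almost an equality, which improves the estimate at a smaller scale. We use this to produce interior points (§5), to exclude concave boundary points (§6), and to show that nothing is attached along a convex boundary (§7).

The Hessian estimate follows the method of Cheeger and Colding [CC]. Section 3 uses the classical fact that top-dimensional normal currents are BV functions.

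## 2. Preliminaries

In §§2–7 we assume (a) and prove (b) and (c). Balls in X are written $B_r$, and Euclidean balls $\mathbb B_r$.

There is a Borel set $X_0$ of full measure, namely A or Ω, such that
$$\pi^{-1}(\pi(x))=\{x\}\qquad(x\in X_0). \tag{2}$$
Let U be the set of points having an open neighborhood that π maps isometrically onto an open subset of M. Put O = π(U).

A local inverse s satisfies s∘π = id on $X_0$ wherever this is defined. By density, it does so wherever it is defined. Thus $\pi^{-1}(O)=U$ and π is injective on U, and we identify U with O. In case (I), O = int A. In case (II), O ⊃ Ω.

The interior regularity of m is due to Han [H]. We include a short proof.

**Lemma 3.** *On O we have $m=e^{-V}\mathrm{vol}$, where V is locally Lipschitz and satisfies (1).*

*Proof.* Work in a small ball about o ∈ O. Let γ, γ̃ be geodesics on [0,1]. Suppose γ has length ℓ and corresponding endpoints are at distances $d_0,d_1\le\ell$. The Jacobi field inequality $|J|''\ge-C\ell^2|J|$ gives
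$$d(\gamma_s,\tilde\gamma_s)\le(1-s)d_0+sd_1+Cs(1-s)\ell^2\max(d_0,d_1).$$
Put $\alpha=1-C'd(o,\cdot)^2$ with C′ large, and shrink the ball so that α ≥ 1/2. If r ≤ ℓ, strong concavity of α shows that all s-intermediate points of $B_{r\alpha(\gamma_0)}(\gamma_0)$ and $B_{r\alpha(\gamma_1)}(\gamma_1)$ lie in $B_{r\alpha(\gamma_s)}(\gamma_s)$.

Set $V_r(x)=-\log\big(r^{-n}m(B_{r\alpha(x)}(x))\big)$. By CD(K,∞) and Jensen's inequality,
$$V_r(\gamma_s)\le(1-s)V_r(\gamma_0)+sV_r(\gamma_1)+Cs(1-s)\ell^2\qquad(\ell\ge r). \tag{3}$$
By Fubini, $e^{-V_r}\mathrm{vol}\rightharpoonup c_n\alpha^nm$. So every fixed open set contains points at which $V_r$ is bounded above as r → 0.

Choose such points near the vertices of a small regular simplex centered at o. Their iterated geodesic join is uniformly close to the affine simplex, so by degree it covers a fixed ball about o. By (3), $V_r\le C$ on that ball.

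For x near o, taking midpoints now gives $V_r\le V_r(x)/2+C$ on a set of definite volume. Since $\int e^{-V_r}$ is bounded, $V_r(x)\ge-C$. Extending short geodesics to a fixed length, (3) shows that the $V_r$ are uniformly Lipschitz near o. Letting r → 0 gives the first assertion.

For (1), we argue as in [vRS]. Take a unit vector v at o and a smooth ψ with ∇ψ(o) = v and Hess ψ(o) = 0. For small |s|, the maps exp(s∇ψ) give the unique optimal interpolation. Their Jacobian at o is $1-\frac12\mathrm{Ric}(v,v)s^2+o(s^2)$. Applying CD to measures shrinking to o gives
$$\liminf_{s\to0}s^{-2}\big(V(\exp sv)+V(\exp(-sv))-2V(o)\big)\ge K-\mathrm{Ric}(v,v).$$
This holds for all o and v, so it implies (1). ∎

**Lemma 4.** *X is RCD(K,∞). Its tangent module consists of the L² sections of a measurable field of subspaces $T_x\subset T_{\pi(x)}M$. For smooth F, the gradient ∇(F∘π) is the orthogonal projection of $\nabla^gF$ onto $T_x$.*

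*Proof.* In case (II), use Lemma 3 and locality of weak gradients.

In case (I), multiply m by a positive continuous function of the distance to a point so that it becomes finite. This does not change weak gradients of boundedly supported functions [AGS1]. The distances $d_A$ and $d_g$ have the same absolutely continuous curves in A, with the same speeds. They therefore have the same test plans and weak gradients.

Lučić and Pasqualetto [LP] proved that, for every Radon measure on M, the tangent module embeds isometrically in the L² sections of TM, compatibly with differentials of $C^1_c$ functions. The lemma follows. ∎

Put $Z=\{x:\dim T_x=n\}$. Write Γ(f,h) = ⟨∇f,∇h⟩, Γ(f) = |∇f|² and $\mathcal E(f)=\int\Gamma(f)\,dm$. Let L be the Laplacian and $P_t=e^{tL}$. We use the following facts about RCD(K,∞) spaces.

**(R1)** [AGS2, AGMR, Sa] X is a length space, and Sobolev functions with |∇h| ≤ 1 have 1-Lipschitz representatives. We have $P_th(x)=\int h\,dp_t(x)$ for probability measures $p_t(x)\ll m$, which tend weakly to $\delta_z$ as (x,t) → (z,0). If h is bounded, $P_th$ is Lipschitz. If h is also Lipschitz, then
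$$(\operatorname{lip}P_th)^2\le e^{2|K|t}P_t\Gamma(h)\ \text{ everywhere},\qquad|\nabla P_th|\le e^{|K|t}P_t|\nabla h|\ \text{ a.e.}$$

**(R2)** [AGS3] For bounded h, assumed Lipschitz in the second inequality,
$$2te^{-2|K|t}\,\Gamma(P_th)\le P_t(h^2)-(P_th)^2\le2te^{2|K|t}P_t\Gamma(h).$$

**(R3)** (Wang's Harnack inequality [Li].) For bounded h,
$$(P_t|h|)^2(x)\le P_t(h^2)(y)\exp\big(e^{2|K|t}d(x,y)^2/2t\big).$$

**(R4)** [Sa, G] A *test function* is a bounded Lipschitz f ∈ D(L) with $Lf\in W^{1,2}$. For test functions f and f̃, we have Hess f ∈ L², $\Gamma(f,\tilde f)\in W^{1,2}$, and
$$\nabla\Gamma(f,\tilde f)=\operatorname{Hess}f(\nabla\tilde f)+\operatorname{Hess}\tilde f(\nabla f).$$
For bounded ζ ≥ 0 in D(L) with Lζ bounded,
$$\int\zeta|\operatorname{Hess}f|^2dm\le\int\big(\tfrac12L\zeta\,\Gamma(f)-\zeta\,\Gamma(f,Lf)-K\zeta\,\Gamma(f)\big)dm.$$

**(R5)** [R] For r ≤ 1, $\int_{B_r}|h-h_{B_r}|\,dm\le C_Kr\int_{B_{3r}}|\nabla h|\,dm$, where $h_{B_r}$ is the mean.

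We record two consequences. First, let k be bounded and Lipschitz. Cauchy–Schwarz and (R2) give
$$p_t(x)(\{k\ne0\})\le a\le\tfrac12\quad\Longrightarrow\quad|P_tk(x)|\le2e^{|K|t}\operatorname{Lip}(k)\sqrt{at}. \tag{4}$$

Second, if x ∈ U and k is bounded and smooth near x, then
$$P_tk(x)=k(x)+O(t). \tag{5}$$
For $k\in C_c^\infty(O)$ this holds because Lk is bounded, by Lemma 3. In general, k differs from such a function by at most C(1−η), where $\eta\in C_c^\infty(O)$ and η(x) = 1.

## 3. Lifting straight lines

Fix z ∈ X and a small δ > 0. There are a ball $B_*$ about z and a boundedly supported 1-Lipschitz map u: X → ℝⁿ such that u = ξ∘π on $B_*$, where ξ is a chart satisfying
$$(1+\delta)^{-1}|v|\le|d\xi(v)|\le|v|.$$
Indeed, let ξ be $(1+\delta)^{-1/2}$ times normal coordinates at π(z). Fold it radially back to 0 outside a small ball, compose with π, and multiply by a slowly varying cutoff function of d(z,·).

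On $Z\cap B_*$, define $\partial h\in\mathbb R^n$ and θ by
$$\nabla h=\sum_j\partial_jh\,\nabla u^j,\qquad\theta=\big(\det\Gamma(u^i,u^j)\big)^{1/2}.$$
Set both equal to zero elsewhere, and put μ = θm. We take δ ≤ 1/10 small enough that, on $Z\cap B_*$,
$$\tfrac12\le\theta\le1,\qquad|\partial h|\le(1+\delta)|\nabla h|,\qquad|\Gamma(h,u^j)-\theta\,\partial_jh|\le C\delta|\nabla h|. \tag{6}$$

For test functions $f_1,\dots,f_n$, put
$$G=\det\Gamma(f_i,f_k),\qquad\Theta=\sum_i(|Lf_i|+|\operatorname{Hess}f_i|),\qquad\chi_a=\min\{1,(2G/a-1)_+\}.$$
Thus $\chi_a\in W^{1,2}$ equals 1 on {G ≥ a} and vanishes on {G ≤ a/2}. In particular it vanishes off Z.

**Lemma 5.** *The measure $u_*\mu$ has a Lebesgue density ρ. For $\chi=\chi_a$ there is a measurable $\beta:B_*\to\mathbb R^n$ with $|\beta|+|\nabla\chi|\le C\Theta1_Z$ such that*
$$\int(\chi\,\partial h+h\beta)\,d\mu=0 \tag{7}$$
*for all Lipschitz h supported in $B_*$. Here C depends only on n, a and the Lipschitz constants of the $f_i$.*

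*Proof.* Put $J=\det\Gamma(f_i,u^j)$, so that $|J|=\theta\sqrt G$ on $B_*$. We first find functions $b_j$ with $|b_j|\le C\Theta$ and
$$\int(J\,\partial_jh+hb_j)\,dm=0 \tag{8}$$
for all bounded Sobolev h supported in $B_*$.

Take j = 1 and write $v_i=\Gamma(f_i,\cdot)$. For test functions $g_2,\dots,g_n$, integrate by parts in
$$\int\sum_{\tau\in S_n}\operatorname{sgn}(\tau)\,v_{\tau1}(h)\prod_{l\ge2}v_{\tau l}(g_l)\,dm.$$
Some of the resulting terms contain $Lf_i$. By alternation, second derivatives of $g_l$ occur in the others only through
$$v_iv_kg_l-v_kv_ig_l=\operatorname{Hess}f_k(\nabla f_i,\nabla g_l)-\operatorname{Hess}f_i(\nabla f_k,\nabla g_l).$$
So the identity involves only first derivatives of the $g_l$. Taking $g_l=P_tu^l$ and letting t → 0 gives (8).

Apply (8) to h·(φ∘u) with φ smooth. This gives
$$\partial_j\,u_*(hJm)=u_*\big((J\partial_jh+hb_j)m\big).$$
Hence $u_*(hJm)$ has a BV density w. By (2), u is injective on a subset of $B_*$ of full measure, so $u_*(|hJ|m)=|w|\,dq$. For $f_i=P_tu^i$ we have J → θ² in measure as t → 0. This proves that $u_*\mu$ is absolutely continuous.

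Now let h ≥ 0 vanish on {J = 0}. Then the derivative above is absolutely continuous, so $w\in W^{1,1}(\mathbb R^n)$. Therefore $\int\operatorname{sgn}(w)\,\partial_jw=0$. By injectivity, this says
$$\int\big(|J|\,\partial_jh+h\operatorname{sgn}(J)\,b_j\big)\,dm=0.$$
Replace h by $h\chi/\sqrt G$ and use |∇G| ≤ CΘ. This gives (7) for h ≥ 0, hence for all h. ∎

We call any (χ,β) given by Lemma 5 a *pair*.

Let σ: ℝⁿ → X be a Borel map extending the inverse of u on $Z\cap X_0\cap B_*$. Take ρ = 0 off the image of that set. A closed segment in ℝⁿ *lifts* if, on a slightly longer open segment, ρ > 0 a.e. and σ agrees a.e. with a (1+δ)-Lipschitz curve. That curve is a right inverse of u.

Adjacent collinear segments that lift have a union that lifts. By Fubini, for almost every point q and direction e, any lift through q in direction e takes the value σ(q) at q.

**Lemma 6.** *Let (χ,β) be a pair and let η be a Lipschitz cutoff supported in $B_*$. Then $w=\rho\cdot(\eta\chi)\circ\sigma$ belongs to $W^{1,1}(\mathbb R^n)$, with*
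$$\nabla w=\rho\cdot(\chi\,\partial\eta+\eta\beta)\circ\sigma.$$
*On almost every line, each compact segment on which the continuous representative of w is positive lifts.*

*Proof.* The formula follows from (7) applied to η·(φ∘u). Similarly, if h is 1-Lipschitz, then $w_h=(h\circ\sigma)w$ lies in $W^{1,1}$, and
$$\nabla w_h=(h\circ\sigma)\nabla w+w\,(\partial h)\circ\sigma.$$
By (6), on almost every line $w_h/w$ is (1+δ)-Lipschitz on each component of {w > 0}. Apply this to the distance functions from a countable dense subset of X, and use completeness. ∎

## 4. The ε-regularity theorem

In this section constants depend only on n, unless indicated. We consider only (x,r) with $B_{100r}(x)\subset B_*$ and |K|r² ≤ δ. Put
$$\omega_r(y)=\sup_{0\le s\le3r^2}|P_su(y)-u(y)|.$$

We call (x,r) **κ-regular** if some pair satisfies
$$m\big(B_{100r}(x)\cap\{\chi\ne1\}\big)+\int_{B_{100r}(x)}\big(r|\beta|+r^2|\nabla\chi|^2\big)dm\le\kappa\,m(B_r(x)).$$

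We call (x,r) **ε-flat** if $\omega_r(x)\le\varepsilon r$ and there are an orthonormal basis $(e_j)$ of ℝⁿ and points $y_j$ with
$$d(x,y_j)\le(1+\varepsilon)r,\qquad\langle P_su(y_j)-P_su(x),e_j\rangle\ge(1-\varepsilon)r\quad(0\le s\le3r^2).$$

Both notions are invariant under rescaling m, and under rescaling d and u together.

**Lemma 7.** *Suppose (x,r) is ε-flat, δ ≤ ε ≤ 1/10, and $m(B_{2r}(x))\le\Lambda m(B_r(x))$. Then (x,r) is $C(n,\Lambda)\varepsilon^{1/4}$-regular.*

*Proof.* Normalize $r=m(B_1)=1$, with balls centered at x. Constants may depend on Λ. Let η be a 1-Lipschitz cutoff equal to 1 on $B_1$ and 0 off $B_2$.

For s ∈ [1,2], the spectral theorem and Jensen's inequality give $\int\eta P_s\eta\,dm\ge e^{-2\Lambda}$. So $P_s\eta\ge e^{-2\Lambda}/\Lambda$ somewhere in $B_2$. By (R3), $P_s\eta\ge1/C$ on $B_{100}$. Consequently, for bounded h ≥ 0,
$$\int_{B_{100}}h\,dm\le C\int hP_s\eta\,dm\le C\sup_{B_2}P_sh. \tag{9}$$

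Fix j and set
$$v=\langle u,e_j\rangle,\quad f=f_j=\int_0^1P_sv\,ds,\quad F=\tfrac13(v+f+P_1v),\quad\psi=e^{2\delta}-\Gamma(F).$$
Then f is a test function with $Lf=P_1v-v$. The gradients of v, f and $P_1v$ have length at most $e^\delta$. So ψ ≥ 0, and the squared distances of these three gradients from their mean ∇F sum to at most 3ψ. Hence
$$|\nabla Lf|+|\nabla f-\nabla v|+|1-\Gamma(f)|+|1-\Gamma(v)|\le C(\sqrt\psi+\delta). \tag{10}$$

For s ∈ [1,2], flatness gives $P_sF(y_j)-P_sF(x)\ge1-\varepsilon$. Since X is a length space, $\operatorname{lip}P_sF\ge1-4\varepsilon$ at some point of $B_2$. By (R1), $P_s\psi\le C\varepsilon$ at that point. By (R3),
$$\sup_{B_2}P_s\sqrt\psi\le C\sqrt\varepsilon\qquad(1\le s\le2). \tag{11}$$

Apply (R4) with $\zeta=\int_1^2P_s\eta\,ds$. Here $L\zeta=P_2\eta-P_1\eta$ has integral zero, so Γ(f) may be replaced by Γ(f)−1 in the first term. Then (9)–(11) give
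$$\int_{B_{100}}|\operatorname{Hess}f|^2dm\le C\sqrt\varepsilon.$$

Next, $|P_1Lf(x)|\le2\omega_1(x)\le2\varepsilon$, and $P_1\Gamma(Lf)(x)\le C\sqrt\varepsilon$. By (R2), $P_1((Lf)^2)(x)\le C\sqrt\varepsilon$. By (R3) and (9), $\int_{B_{100}}|Lf|\,dm\le C\varepsilon^{1/4}$. Also |Lf| ≤ C on $B_{100}$, since Lf is C-Lipschitz and |Lf(x)| ≤ ε. Summing over j,
$$\int_{B_{100}}(\Theta+\Theta^2)\,dm\le C\varepsilon^{1/4}.$$

Finally, the Gram matrix of the gradients of the $\langle u,e_j\rangle$ is at most the identity. Its distance from the identity is therefore controlled by its diagonal. So (9)–(11) give $\int_{B_{100}}|G-1|\,dm\le C\sqrt\varepsilon$. Apply Lemma 5 with a = 1/2. ∎

For a κ-regular (x,r), put $b=\rho\cdot(|\beta|1_{B_{100r}(x)})\circ\sigma$.

**Lemma 8.** *Let (x,r) be κ-regular, with κ small in terms of n. There are c > 0 and a Borel set $E\subset\mathbb B_{8r}(u(x))$ with the following properties.*

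1. *$|\mathbb B_{8r}(u(x))\setminus E|\le C\sqrt\kappa\,r^n$, $m(B_{20r}(x))\le Ccr^n$, and $\int b\,dq\le C\kappa cr^{n-1}$.*
2. *For q ∈ E we have ρ(q) ≥ c/3, $\sigma q\in B_{11r}(x)$, χ(σq) = 1, and $m(B_r(\sigma q))\le Cm(B_{r/2}(\sigma q))$.*
3. *For almost every q ∈ E and direction e, a segment I of length at most 60r issuing from q in direction e lifts whenever $\int_Ib\le c/6$.*

*Proof.* Normalize $r=m(B_1)=1$, so that ∫b ≤ κ. Take w from Lemma 6, with η = 1 on $B_{90}$ and η supported in $B_{95}$. Let
$$Y=\{q:\rho(q)>0,\ \sigma q\in B_{20},\ \chi(\sigma q)=1\}.$$
For almost every q ∈ Y and direction, a segment I of length at most 60 issuing from q satisfies
$$\int_Ib\le\tfrac12\rho(q)\quad\Longrightarrow\quad I\text{ lifts, and }|w-\rho(q)|\le\tfrac12\rho(q)\text{ on }I. \tag{12}$$
Indeed, w(q) = ρ(q). As long as w stays positive, the lift stays in $B_{90}$, where |w′| ≤ b. So w cannot reach zero.

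Discard the null set of q for which (12) fails on a set of directions of positive measure. Let $\mathcal G$ consist of the remaining q ∈ Y for which the average over e of $\int_0^{60}b(q+se)\,ds$ is at most $\sqrt\kappa\,\rho(q)$. By Fubini, $\int_{Y\setminus\mathcal G}\rho\le60\sqrt\kappa$. Hence
$$m(B_{20}\setminus\sigma\mathcal G)\le C\sqrt\kappa. \tag{13}$$

For $q\in\mathcal G$, (12) applies to all but a fraction 2√κ of the directions. So the set
$$S_q=\{q'\in\mathbb B_{60}(q):|w(q')-\rho(q)|\le\tfrac12\rho(q),\ d(\sigma q',\sigma q)\le(1+\delta)|q'-q|\}$$
omits at most C√κ of the volume of $\mathbb B_{60}(q)$.

By (13), there is $q_*\in\mathcal G$ with $\sigma q_*\in B_1$. Put $c=\rho(q_*)$. Every $S_q$ meets $S_{q_*}$, so c/3 ≤ ρ ≤ 3c on $\mathcal G$. By (13),
$$1\le m(B_{20})\le Cc+C\sqrt\kappa.$$
Thus c ≥ 1/C and $m(B_{20})\le Cc$. For $q\in\mathcal G$, integrating ρ ≥ w over $S_q\cap\mathbb B_{1/4}(q)$ gives $m(B_{1/2}(\sigma q))\ge c/C$.

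On $S_{q_*}\cap\mathbb B_8(u(x))$ we have ρ ≥ c/2, and σ takes values in $B_{11}$. By (13), the part of this set outside $\mathcal G$ has volume at most C√κ. Let E be the part inside $\mathcal G$. ∎

The next estimate improves as λ and δ decrease, even though κ stays fixed.

**Lemma 9.** *In the setting of Lemma 8, for 0 < λ < 1,*
$$\int_E\min\Big\{1,\frac{\omega_{\lambda r}(\sigma q)}{\lambda r}\Big\}\,dq\le C(\sqrt\lambda+\delta)\,r^n.$$

*Proof.* Normalize r = c = 1 and subtract u(x) from u. Put S = σE and T = 3λ². Since ρ ≥ 1/3 on E, it suffices to estimate the corresponding integral over S with respect to m.

Take 1-Lipschitz cutoffs $\eta_0$, equal to 1 on $B_{11}$ and 0 off $B_{12}$, and $\eta_1$, equal to 1 on $B_{13}$ and 0 off $B_{14}$. Split $u^j=v+k$, where $v=\eta_1u^j$.

The function $\zeta=1-\chi\eta_0$ vanishes on S and equals 1 off $B_{12}$. Therefore
$$\int\zeta^2P_s1_S\,dm\le\iint(\zeta(y)-\zeta(y'))^2\,dp_s(y)(y')\,dm(y)\le2s\,\mathcal E(\chi\eta_0)\le Cs. \tag{14}$$

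Let $|h|\le1_S$ and $H=P_sh$, with s ≤ T. By (6),
$$\Big|\int h\,LP_sv\,dm\Big|=\Big|\int\Gamma(H,v)\,dm\Big|\le\Big|\int\chi\eta_1\,\partial_jH\,d\mu\Big|+C\int_{B_{14}}(\zeta+\delta)|\nabla H|\,dm.$$
The first term on the right is at most C, by (7) applied to $\eta_1H$. By (R2), $|\nabla H|^2\le Cs^{-1}P_s1_S$. So (14) and Cauchy–Schwarz bound the second term by $C(1+\delta s^{-1/2})$. Taking the supremum over h and integrating in s gives
$$\int_S\sup_{s\le T}|P_sv-v|\,dm\le C(\lambda^2+\delta\lambda).$$

The remainder k is C-Lipschitz and vanishes on $B_{13}$. On S, put $a=\sup_{s\le T}P_s(1-\eta_0)$. By the spectral theorem,
$$\|a\|_{L^2(S)}\le\int_0^T\|LP_s\eta_0\|_2\,ds\le C\lambda.$$
By (4), $\min\{1,\lambda^{-1}\sup_{s\le T}|P_sk|\}\le C\sqrt a$ on S. The integral of this over S is at most C√λ. ∎

**Proposition 10 (ε-regularity).** *There are N ∈ ℕ and κ, δ₀ > 0, depending only on n, with the following property. If δ ≤ δ₀ and $(z,2^{-k}r_0)$ is κ-regular for k = 0,…,N, then z ∈ U.*

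*Proof.* Take $\kappa=N^{-4}$ and $\delta_0=4^{-N}$, with N large. Put $r_k=2^{-k}r_0$.

**Step 1: gaining one scale.** Let p ∈ ℝⁿ. Suppose that $(x_k,r_k)$ is κ-regular and $|u(x_k)-p|\le r_k$ for 0 ≤ k ≤ N. We find $x_{N+1}\in B_{11r_N}(x_N)$ with the same two properties.

Let $E_k,c_k,b_k$ be given by Lemma 8, and put $r=r_{N+1}$. Choose, independently and uniformly, a point $q\in\mathbb B_r(p)$, a number τ ∈ [1,2] and an orthonormal basis $(e_j)$. For each of the 2n directions $e=\pm e_j$, put
$$q_k=q+\tau r_ke\quad(0\le k\le N),\qquad q_{N+1}=q.$$

For k ≤ N, the point $q_k$ lies in $\mathbb B_{4r_k}(u(x_k))$, and its law has density at most $Cr_k^{-n}$. So $q_k\notin E_k$ with probability at most C√κ. The same bound holds for the event $q\notin E_N$. Moreover,
$$\mathbb E\int_{[q_{k+1},q_k]}b_k\le Cr_k^{1-n}\|b_k\|_{L^1}\le C\kappa c_k.$$
For k < N this follows from polar coordinates about q. For k = N it follows by averaging in q.

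By Lemma 8 and Markov's inequality, the following holds outside an event of probability CN√κ = C/N. We have $q\in E_N$, and for all 2n directions $q_0\in E_0$ and $[q,q_0]$ lifts, with endpoints σq and $\sigma q_0$.

Apply Lemma 9 at $(x_0,r_0)$ with $\lambda=2^{-N-1}$. By Markov's inequality, outside a further event of probability 1/2,
$$\omega_r(\sigma q_0)\le C2^{-N/2}r$$
in all 2n directions. Fix an outcome with all these properties, and put $x_{N+1}=\sigma q$.

Let y be the lift of q+te, where $0\le t\le\tau r_0$, and let s ≤ 3r². By (R1),
$$\langle P_su(\sigma q_0)-P_su(y),e\rangle\le(1+C\delta)(\tau r_0-t).$$
On the other hand, $\langle u(\sigma q_0)-u(y),e\rangle=\tau r_0-t$. Subtracting,
$$\langle P_su(y)-u(y),e\rangle\ge-\omega_r(\sigma q_0)-C\delta r_0\ge-C2^{-N/2}r. \tag{15}$$

Taking t = 0 and all $e=\pm e_j$ gives $\omega_r(x_{N+1})\le C2^{-N/2}r$. Taking t = r and $e=e_j$ then shows that $(x_{N+1},r)$ is $C2^{-N/2}$-flat. Note that $B_{100r}(x_{N+1})\subset B_{100r_N}(x_N)\subset B_*$.

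Since $q\in E_N$, Lemma 8 gives doubling at $(x_{N+1},r)$ with a constant depending only on n. By Lemma 7, $(x_{N+1},r)$ is $C2^{-N/8}$-regular. For large N we have $C2^{-N/8}\le\kappa$.

**Step 2: a local inverse.** For $p\in\mathbb B:=\mathbb B_{r_N}(u(z))$, start with $x_0=\dots=x_N=z$. Repeatedly apply Step 1 to the last N+1 scales. The resulting points $x_k(p)$ converge to some $s(p)\in B_*$, with
$$u(s(p))=p,\qquad d(s(p),x_k(p))\le22r_k.$$

If $r_{k+1}<|p-p'|\le r_k$, the sets $E_k(p)$ and $E_k(p')$ intersect. Hence $d(x_k(p),x_k(p'))\le22r_k$, and s is Lipschitz. By (2) and density, s∘u = id on $B_*\cap u^{-1}(\mathbb B)$. So π is a bi-Lipschitz homeomorphism from a neighborhood of z onto an open subset of M.

The sets $E_k(p)$ show that {ρ = 0} has no density point in 𝔹. Thus ρ > 0 a.e. in 𝔹. Let h be 1-Lipschitz on X. Mollifying the Lipschitz function $h\circ\pi^{-1}$ and using Lemmas 4 and 5 identifies its Riemannian gradient with ∇h on Z. Its gradient therefore has length at most 1 almost everywhere for vol.

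Taking h to be distance functions gives $d\le d_g$ near z. So z ∈ U. ∎

**Corollary 11.** *Let $f_1,\dots,f_n$ be test functions with Gram determinant G. There is an $\mathcal H^{n-1}$-null set $\mathcal N\subset M$ such that z ∈ U whenever $\pi(z)\notin\mathcal N$ and, for some a > 0,*
$$\liminf_{r\to0}r^{-n}m\big(B_r(z)\cap\{G\ge a\}\big)>0. \tag{16}$$

*Proof.* Restrict $(\Theta+\Theta^2)1_Zm$ to a bounded set. By Lemma 5, its image under π has an L¹ density. Such a measure has zero (n−1)-dimensional density at $\mathcal H^{n-1}$-almost every point [EG, §2.4.3]. Exhausting X, we obtain $\mathcal N$ such that, for $\pi(z)\notin\mathcal N$,
$$\int_{B_r(z)\cap Z}(\Theta+\Theta^2)\,dm=o(r^{n-1}).$$

By (R5) applied to $\chi_a$, the smaller of the measures of $B_r(z)\cap\{G\ge a\}$ and $B_r(z)\cap\{G\le a/2\}$ is o(rⁿ). By (16), it is the second.

Take a chart at z with δ = δ₀. The pair with $\chi=\chi_{a/2}$ shows that (z,r) is κ-regular for all small r. Apply Proposition 10. ∎

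## 5. Existence of interior points

**Proposition 12.** *U is nonempty.*

*Proof.* Only case (I) with m not singular needs proof.

**Step 1: m(Z) > 0.** Suppose instead that $\dim T_x\le n-1$ a.e. Choose a chart u and a set $S\subset B_*$ of positive measure such that $u_*(m|_S)$ is absolutely continuous.

Partition ℝⁿ into lattice cubes $Q_i$ of side r. Only finitely many meet u(X). Put
$$q_i=P_s(1_{Q_i}\circ u),\qquad H_s=-\sum_iq_i\log q_i.$$
By (R2), for s ≤ 1 and real numbers $a_i$,
$$\Big|\sum a_i\nabla q_i\Big|^2\le\Big(\frac1{2s}+C\Big)\sum a_i^2q_i.$$
So the Gram matrix of the vectors $\nabla q_i/\sqrt{q_i}$ has norm at most 1/(2s)+C. Its rank is at most n−1. Hence
$$(\partial_s-L)H_s=\sum_i\frac{\Gamma(q_i)}{q_i}\le(n-1)\Big(\frac1{2s}+C\Big).$$

By (R2), u has variance at most Cr² under every $p_{r^2}(x)$. A distribution on ℤⁿ with bounded variance has bounded entropy, so $H_{r^2}\le C$. Duhamel's formula, applied first with $q_i+\varepsilon$ in place of $q_i$, gives
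$$H_T(x)\le(n-1)\log(1/r)+C\qquad(r^2<T\le1). \tag{17}$$

Choose x and T with $P_T1_S(x)>(n-1)/n$. Then $u_*p_T(x)\ge\alpha\nu$ for some α > (n−1)/n and some probability measure ν with bounded density. Concavity of entropy gives $H_T(x)\ge\alpha n\log(1/r)-C$. This contradicts (17) as r → 0.

**Step 2.** Center a chart at a point of the support of $m|_Z$, and let B′ be a smaller concentric ball. Take $f_i=P_tu^i$. For small t and a, the set
$$F=\{q:\rho(q)\ge a,\ \sigma q\in B',\ G(\sigma q)\ge a\}$$
has positive volume.

Apply Lemma 6 with $\chi=\chi_a$ and η = 1 on B′. For almost every q ∈ F, a short segment from q lifts in almost every direction. So almost every q ∈ F is a density point of
$$\{q'\in F:d(\sigma q',\sigma q)\le(1+\delta)|q'-q|\}.$$
Thus (16) holds at σq, and Corollary 11 applies. ∎

## 6. The components of O are convex

**Proposition 13.** *Let φ be smooth near p ∈ M, with φ(p) = 0, $d\varphi_p\ne0$, and {φ > 0} ⊂ O near p. If Hess φ(v,v) > 0 for some unit $v\in\ker d\varphi_p$, then p ∈ O.*

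*Proof.* Near p, the map $\pi^{-1}$ is Lipschitz on the smooth domain {φ > 0}. It therefore extends to the closure. Let z be the image of p.

Put $c(s)=\exp_p(sv)$. For small ℓ, we have φ(c(s)) > 0 when 0 < |s| ≤ ℓ. So c has a 1-Lipschitz lift γ on [−ℓ,ℓ], with $\gamma_0=z$ and $\gamma_s\in U$ for s ≠ 0. We identify functions on M with their pullbacks to X.

**Step 1: the heat flow is centered at z.** We claim that
$$P_tk(z)=k(z)+o(\sqrt t) \tag{18}$$
for every bounded Lipschitz k that is a smooth function of π near z.

Put $F_\pm=\min\{d_g(\cdot,c(\pm2\ell)),4\ell\}$ and $Q=F_++F_--4\ell\ge0$. By (5) at $\gamma_{\pm\ell}$ and (R1),
$$P_tF_\pm(\gamma_s)\le2\ell\mp s+Ct\qquad(|s|\le\ell).$$
Since Q ≥ 0, it follows that
$$P_tQ(\gamma_s)\le Ct,\qquad|P_tF_-(\gamma_s)-(2\ell+s)|\le Ct. \tag{19}$$

Let H be smooth, supported close to p, and zero on c. The function $\langle\nabla^gH,\nabla^gF_-\rangle$ vanishes on c. Since ℓ is small, $Q\ge C^{-1}\operatorname{dist}(\cdot,c)^2$ on the support of H. Thus, for λ ∈ ℝ,
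$$\operatorname{lip}(F_-+\lambda H)^2\le1+C(\lambda^2+Q)\quad\text{on }M.$$
By (R1) and (19), the function $P_t(F_-+\lambda H)$ has slope at most 1+C(λ²+t) along γ. Integrate over [0,ε] and use (19) again:
$$\lambda\big(P_tH(\gamma_\varepsilon)-P_tH(z)\big)\le C(t+\varepsilon\lambda^2).$$
Choose $\lambda=\pm\sqrt{t/\varepsilon}$. By (5), $P_tH(\gamma_\varepsilon)=O_\varepsilon(t)$. Hence
$$\limsup_{t\to0}t^{-1/2}|P_tH(z)|\le C\sqrt\varepsilon.$$
Since ε is arbitrary, (18) holds for H.

The function $F_--2\ell$ and n−1 such functions H form a coordinate system Ξ at p. We have $P_t\Xi(z)=o(\sqrt t)$, and so $P_t|\Xi|^2(z)\le Ct$ by (R2). A general k is the sum of an affine function of Ξ, a function bounded by C|Ξ|², and a bounded Lipschitz function vanishing near z. The last term is handled by (4). This proves (18).

**Step 2: flatness.** Take a chart u at z with parameter δ. Choose an orthonormal basis $(v_j)$ of $T_pM$ with $d\varphi(v_j)>0$ for all j. Let $(e_j)$ be the corresponding orthonormal basis of ℝⁿ.

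After decreasing ℓ, the geodesics $\exp_p(sv_j)$, 0 < s ≤ ℓ, lie in {φ > 0}. Let $\gamma^j$ be their lifts, and put $F_j=\min\{d_g(\cdot,\exp_p(-\ell v_j)),3\ell\}$.

By (5) at $\gamma^j_\ell$ and (R1), $P_tF_j(\gamma^j_r)\ge\ell+r-Ct$. With (18), this gives
$$P_tF_j(\gamma_r^j)-P_tF_j(z)\ge r-o(r)\qquad(t\le3r^2).$$
Near z, the function $\langle u,e_j\rangle-F_j$ has slope at most 2δ. By (R1), its image under $P_t$ has slope at most 3δ near z for small t. Also $\omega_r(z)=o(r)$ by (18). So (z,r) is 4δ-flat for all small r.

**Step 3: doubling.** Let x ∈ {φ > 0} be near p. Take the geodesic through x whose unit velocity lies in $\ker d\varphi_x$ and is close to v. Along it, $\varphi\ge\varphi(x)+C^{-1}s^2$ for |s| ≤ ℓ. So it lies in O, and its endpoints lie in a fixed compact subset of O. By (1), V(x) ≤ C. Hence $m(B_r(z))\ge r^n/C$ for small r.

Put $\Lambda=2^{(n+1)(N+1)}$. There are arbitrarily small $r_0$ with
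$$m(B_{2r_0}(z))\le\Lambda\,m(B_{2^{-N}r_0}(z)),$$
since otherwise iteration would give $m(B_r(z))=O(r^{n+1})$.

By Lemma 7, $(z,2^{-k}r_0)$ is $C(n)\delta^{1/4}$-regular for 0 ≤ k ≤ N. Choosing δ small, Proposition 10 gives z ∈ U. ∎

Call an open set O′ *locally convex* if every point of M is the center of a strongly convex ball B such that all components of O′∩B are convex.

**Lemma 14.** *O is locally convex.*

*Proof.* Take a small strongly convex ball B not contained in O. Put $\varrho=\operatorname{dist}(\cdot,M\setminus O)$, and let k > 0 bound the absolute sectional curvature on a fixed larger ball.

Let γ be a unit-speed geodesic in O∩B. Suppose a smooth function ψ touches ϱ∘γ from below at s = 0. We claim that
$$\psi''(0)\le k\psi(0). \tag{20}$$

Let p ∉ O be a nearest point to $\gamma_0$. The function $\psi(s)-d_g(p,\gamma_s)$ has its maximum, equal to 0, at s = 0. Let $v\in T_pM$ be the parallel transport of the component of $\dot\gamma_0$ normal to $[\gamma_0,p]$. If v = 0, the maximum property gives ψ″(0) ≤ 0.

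Otherwise put
$$S(x)=\langle\exp_p^{-1}x,v\rangle/|v|^2,\qquad\varphi(x)=\psi(S(x))-d_g(x,\gamma_{S(x)}).$$
Then {φ > 0} ⊂ O near p, φ(p) = 0, $d\varphi_p\ne0$, and $d\varphi_p(v)=0$. Proposition 13 gives Hess φ(v,v) ≤ 0. By the second variation formula,
$$\psi''(0)\le\frac{d^2}{ds^2}\Big|_{s=0}d_g(\exp_p(sv),\gamma_s)\le k\psi(0).$$
This proves (20).

By (20), $\varrho(\gamma_s)/\cosh(\sqrt{2k}\,s)$ has no interior minimum. So along every geodesic segment in O∩B, ϱ is at least a fixed positive multiple of its smaller endpoint value.

Let D be a component of O∩B. The set of (x,y) ∈ D×D with [x,y] ⊂ O is therefore closed in D×D. It is also open and nonempty, so D is convex. ∎

**Lemma 15.** *A connected open set W is locally convex if and only if it is geodesically convex. In that case the completion Ŵ of $(W,d_W)$ is proper and is locally isometric to closures of convex open subsets of M. All its shortest paths between points of W stay in W.*

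*Proof.* Suppose W is locally convex. Let x ∈ Ŵ, and take B centered at its image in M. The points of W sufficiently close to x are joined to each other by short curves in W. So they lie in one component D of W∩B, on which $d_W=d_g$. A neighborhood of x is thus isometric to a relatively open subset of $\overline D$.

So Ŵ is a complete, locally compact length space, and hence proper and geodesic. A segment from a point of D to a point of $\overline D$ lies in D, except possibly for its last point. Consequently, shortest paths between points of W stay in W.

Conversely, suppose W is geodesically convex, and let D be a component of W∩B. For x,y ∈ D, we have [x,y] ⊂ W exactly when $d_W(x,y)=d_g(x,y)$. The first condition is open and the second is closed. So D is convex. ∎

## 7. Nothing is attached along a convex boundary

Fix a component W of O.

**Proposition 16.** *For every test function f and every compactly supported Lipschitz h on Ŵ,*
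$$\int_W\big(\langle\nabla h,\nabla f\rangle+h\,Lf\big)\,dm=0. \tag{21}$$

*Proof.* This is clear if h has compact support in W. By a partition of unity, it suffices to work near a small piece Σ of ∂D∩B, where D is a component of W∩B. Note that Σ∩O = ∅.

Let $\iota:\overline D\to X$ be the 1-Lipschitz extension of $\pi^{-1}$. We may assume that ιΣ lies in the ball $B_*$ of a chart u. In polar coordinates (ϑ,t) about a point of D, convexity gives D = {t < R(ϑ)} with R Lipschitz.

**Traces.** By (1), $e^{-V}$ is bounded on D and has a limit at the end of each ray. Let $\Sigma_+\subset\Sigma$ be the set where this limit is positive.

A test function f lies in $W^{2,2}_{\rm loc}(O)$ by elliptic regularity. By the product rule in (R4), its Hessian there is the classical one. Since Hess f ∈ L²(m), the gradient ∇f has a radial limit $\mathrm{Tr}f(p)\in T_pM$ at almost every $p\in\Sigma_+$.

The tangential part of Tr f is the gradient of $f\circ\iota|_\Sigma$. Indeed, the functions f(ϑ,R(ϑ)−ε) converge uniformly with bounded Lipschitz constants, so their differentials converge weak-*.

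**Claim: Tr f is tangent to Σ a.e. on $\Sigma_+$.** Take $t_i\to0$. Let $\mathcal S_p$ be the span of Tr f(p) and all the vectors $\mathrm{Tr}\,P_{t_i}u^j(p)$.

Along a subsequence, for each a ∈ ℝⁿ the fields $\mathrm{Tr}\,P_{t_i}\langle u,a\rangle$ have a weak-* limit $A_p(a)\in\mathcal S_p$, linear in a. Put $\xi_a=\langle\xi,a\rangle$. The functions $P_{t_i}\langle u,a\rangle\circ\iota$ converge to $\xi_a$ on Σ with bounded Lipschitz constants. So $A_p(a)$ and $\nabla^g\xi_a(p)$ have the same tangential part.

By (R1),
$$|A_p(a)|^2\le\limsup_iP_{t_i}\Gamma(\langle u,a\rangle)(\iota p)\le|\nabla^g\xi_a(p)|^2.$$
For almost every p, these facts hold for all a. If $\nabla^g\xi_a(p)$ is tangent to Σ, they force $A_p(a)=\nabla^g\xi_a(p)$. Thus $T_p\Sigma\subset\mathcal S_p$.

If the claim fails, then $\mathcal S_p=T_pM$ on a set of positive measure. So some n test functions have independent traces on a set of positive measure. Let G be their Gram determinant.

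By Egorov's theorem, there are a > 0 and $\Sigma'\subset\Sigma_+$ of positive $\mathcal H^{n-1}$-measure such that G ≥ a and $e^{-V}\ge a$ on the radial segments of length a ending in Σ′. At every density point p of Σ′, condition (16) holds at ιp. Corollary 11 then gives a point of Σ∩O. This contradiction proves the claim.

Finally, apply (21) to the function
$$h\cdot\min\{1,((R(\vartheta)-t)/\varepsilon-1)_+\},$$
which has compact support in W. By dominated convergence, the term containing the derivative of the cutoff tends to zero as ε → 0. On $\Sigma_+$ this follows from the claim, and elsewhere from $e^{-V}\to0$. ∎

**Proof of (a) ⇒ (b), (c).** Lemma 4 gives (b). By Proposition 12, O has a component W.

Let k ≥ 0 be a nonzero Lipschitz function with compact support in W. Put $f=\int_0^1P_sk\,ds$. By (R1), both |∇f| and $Lf=P_1k-k$ are integrable. In (21), let h increase to 1 with Lipschitz constants tending to zero. This is possible because Ŵ is proper. We obtain
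$$\int_WP_1k\,dm=\int k\,dm=\int_XP_1k\,dm.$$
By (R3), $P_1k>0$ everywhere. So m(X∖W) = 0. Hence W is dense and W = O.

It remains to identify the distance. Clearly $d\le d_O$ on O. Fix x ∈ O and R > 0, and put $h=(R-d_O(x,\cdot))_+$. By (21) with $f=P_{2t}h$,
$$\mathcal E(P_th)=-\int h\,LP_{2t}h\,dm\le\|\nabla h\|_{L^2(O,m)}\,\mathcal E(P_{2t}h)^{1/2}\le\|\nabla h\|_{L^2(O,m)}\,\mathcal E(P_th)^{1/2}.$$
Letting t → 0 gives $h\in W^{1,2}(X)$. By locality, |∇h| ≤ 1. By (R1), h is 1-Lipschitz for d. Since x and R are arbitrary, $d_O\le d$.

Thus X is the completion of $(O,d_O)$. Lemmas 3, 14 and 15 give (c) and the remaining assertions of Theorem 1. ∎

## 8. The converse and the corollary

**Proof of (c) ⇒ (b) ⇒ (a).** This direction is standard. Take two probability measures with bounded densities and compact supports in O. By Lemma 15, the shortest paths between their supports fill a compact subset of O.

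Enlarge g conformally away from that compact set so that O becomes complete. This changes neither the relevant distances nor the relevant shortest paths. The Jacobians $J_s$ of the optimal interpolation satisfy $(-\log J_s)''\ge\mathrm{Ric}(\dot\gamma,\dot\gamma)$ along almost every transport geodesic [CMS; V, Ch. 14]. By (1), the entropy relative to m is K-convex along this interpolation.

The inequality for compactly supported measures gives the growth bound $m(B_R)\le Ce^{CR^2}$, as in [St, Theorem 4.24]. So the entropy is $W_2$-lower semicontinuous. General marginals now follow by truncation and properness of X. Finally, $W^{1,2}(X)$ is Hilbert by locality, since m(X∖O) = 0. The implication (b) ⇒ (a) holds by definition. ∎

**Proof of Corollary 2.** Assume the gradient estimate. Let X be the space of type (II) with Lebesgue measure. By locality, $W^{1,2}(X)$ is a closed subspace of $W^{1,2}(\Omega)$ with the same norm.

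The gradient estimate implies the first inequality of (R2) for the Neumann form [AGS3]. So for $f\in L^2\cap L^\infty$, the function $P_tf$ has bounded gradient. It is therefore $d_\Omega$-Lipschitz and belongs to $W^{1,2}(X)$. Such functions are dense, so $W^{1,2}(X)=W^{1,2}(\Omega)$.

Thus X is infinitesimally Hilbertian, has polynomial volume growth, and satisfies both the Sobolev-to-Lipschitz property and the gradient estimate. By [AGS3], these conditions imply RCD(K,∞).

Theorem 1 gives a convex open O ⊃ Ω with |O∖Ω| = 0 and $X=\overline O$. Hence $\overline\Omega=\overline O$ is convex, ∂Ω is null, and $W^{1,2}(\Omega)=W^{1,2}(X)=W^{1,2}(O)$.

Conversely, under the stated conditions $P_t$ is the heat semigroup of a closed convex set. That set is RCD(0,∞), so the estimate holds with K = 0. ∎
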